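\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\Mon}{{\mathcal M}^{p'}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\head}[1]{\vskip10pt\noindent{\bf #1}}

\title[Point components and density in Sobolev spaces]
{Point components and density of $W^{1,\infty}$ in Sobolev spaces in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
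Let $1\le p\le 2$ and let $\Om\subseteq\R^2$ be open and bounded. We prove that $W^{1,\infty}(\Om)$ is dense in $W^{1,p}(\Om)$ if the one-point components of $\R^2\setminus\Om$ form a set of zero $p$-capacity. The other components are arbitrary. We also find the exact condition: for a Borel set $E$, density holds on all domains whose point components lie in $E$ if and only if every monotone function of class $W^{1,p'}$ maps $E$ to a null set. If this condition fails, then on one of these domains not even $\bigcup_{q>p}W^{1,q}$ is dense. The condition is equivalent to zero $p$-capacity for subsets of a line, and is strictly weaker in the plane. For $p>2$ no condition on the point components is sufficient.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the approximation of functions in $W^{1,p}(\Om)$ by functions with bounded gradient, where $\Om\subseteq\R^2$ is a bounded open set with no regularity and of arbitrary connectivity. We show that for $1\le p\le2$ the only possible obstruction comes from the set of \emph{point components}
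$$
S(\Om):=\{x\in\R^2\setminus\Om\,:\,\{x\}\text{ is a connected component of }\R^2\setminus\Om\},
$$
and we determine exactly which sets can carry an obstruction. In particular (Theorem \ref{density} and Proposition \ref{capzero}), if $c_p$ denotes the $p$-capacity, then
\begin{equation}
\label{intro1}
c_p(S(\Om))=0\quad\Longrightarrow\quad C^\infty(\Om)\cap W^{1,\infty}(\Om)\text{ is dense in }W^{1,p}(\Om).
\end{equation}

On an extension domain density follows by convolution. In general it is false. O'Farrell \cite{OF} constructed a domain on which $W^{1,\infty}$ is not dense in any $W^{1,p}$, $p<\infty$. Further examples come from sets which are removable for $W^{1,q}$ but not for $W^{1,p}$, see Koskela \cite{Ko} and \cite[Section 4]{KRZ}.

Our starting point is a theorem of Giacomini and Trebeschi \cite{GT}, motivated by the stability of nonlinear Neumann problems. They proved that $W^{1,2}(\Om)$ is dense in $W^{1,p}(\Om)$ for $1\le p<2$, provided that some set $E$ with $\hs^{2-p}(E)=0$ meets \emph{every} component of $\R^2\setminus\Om$. Koskela and Zhang \cite{KZ} later obtained the density of $W^{1,\infty}(\Om)$, for all $1\le p<\infty$, on bounded simply connected domains. Koskela, Rajala and Zhang \cite{KRZ} extended this to bounded Gromov hyperbolic domains, which include the finitely connected planar ones.

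The implication \eqref{intro1} contains the theorem of \cite{GT}, replaces $W^{1,2}$ by $W^{1,\infty}$ in it, and includes the exponent $p=2$. Above all, it asks nothing of the components which are not points. They may be uncountably many, have arbitrarily small diameters, and cover a set of positive area.

One is then led to look for the weakest assumption on $S(\Om)$ which ensures density. Let us call $E\subseteq\R^2$ \emph{$p$-negligible} if $\phi(E\cap B)$ has measure zero for every disk $B$ and every continuous $\phi\in W^{1,p'}(B)$ which is monotone in the sense of Lebesgue. Our main result (Theorem \ref{main}) says that for $1\le p\le 2$ and $E$ Borel
\begin{equation}
\label{intro2}
E\text{ is $p$-negligible}\quad\Longleftrightarrow\quad
W^{1,\infty}(\Om)\text{ is dense in }W^{1,p}(\Om)\text{ whenever }S(\Om)\subseteq E.
\end{equation}
The same holds with any $W^{1,q}$, $q>p$, in place of $W^{1,\infty}$. For $p>2$ the right-hand side of \eqref{intro2} fails already for $E=\emptyset$ (Proposition \ref{large}), so the question is settled for all exponents.

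It is natural to expect that the $p$-negligible sets are just the sets of zero $p$-capacity. We prove that this is so on a line, and that in the plane it is so up to a logarithmic factor in the scale of Hausdorff measures (Proposition \ref{notnegl}). In particular the exponent $2-p$ of \cite{GT} cannot be increased. Nevertheless the expectation is false: for every $1\le p\le2$ there is a $p$-negligible compact set of positive $p$-capacity (Theorem \ref{exotic}). Thus \eqref{intro2} cannot be restated in terms of $c_p$.

The proof of density follows the duality scheme of \cite{GT}: a field orthogonal to the gradients of the approximating functions is the rotated gradient of a stream function $\phi$, which is constant on the components of $\R^2\setminus\Om$. In \cite{GT} the Helmholtz decomposition of $L^2$ is used, and $\phi$ is continuous. We work in $L^1$ instead, and for $p=2$ our $\phi$ may be discontinuous. The key observation is that the values of $\phi$ on the nondegenerate components \emph{always} form a null set. We then decompose the level sets of $\phi$ into Jordan curves by means of \cite{ACMM}, and use a version of Lebesgue's straightening \cite{Le} to show that almost all these curves avoid $S(\Om)$ too. For the converse we place across the level curves of a monotone function a wall with very small holes. Perforated walls are also behind the examples in \cite{OF,Ko}. Theorem \ref{exotic} for $p=1$ follows from an example of Vitushkin, Ivanov and Melnikov \cite{VIM,Kel}, which also suggested the use of layers of very different fineness in our proof for $p>1$.

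Section \ref{prelim} collects the known results that we use. Density is proved in Section \ref{secdensity} and its converse in Section \ref{secconverse}. Section \ref{seccap} compares negligible sets with sets of zero capacity. The Appendix deals with $p>2$.

\section{Notation and Preliminaries}
\label{prelim}
Except in the Appendix we assume $1\le p\le2$, so that the conjugate exponent $p'$ belongs to $[2,\infty]$. We write $|E|$ for the Lebesgue measure in $\R$ or $\R^2$, $\hs^\alpha$ for the Hausdorff measures, $E^c$ for the complement, and $R(a,b):=(-b,a)$. The mean value of $w$ on a square or a circle $Q$ is $w_Q$. Disks are open unless otherwise stated. The space $W^{1,\infty}(\Om)$ consists of the bounded, locally Lipschitz functions with bounded gradient. We fix a mollifier $\varrho\ge0$ supported in the unit disk, and set $\varrho_r:=r^{-2}\varrho(\cdot/r)$.

\head{Capacity.}
We set
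$$
c_p(E):=\inf\{\|w\|^p_{W^{1,p}(\R^2)}\,:\,w\ge1\text{ a.e. on a neighborhood of }E\}.
$$
If $E$ is compact one may take $w\in C_c^\infty(\R^2)$. Every set of zero capacity lies in a Borel set of zero capacity. We have $c_1(E)=0$ if and only if $\hs^1(E)=0$, while for $1<p\le2$ sets of $\sigma$-finite $\hs^{2-p}$ measure have zero $p$-capacity (see \cite{AH,EG}). If $p>1$ and $E$ is a Borel set with $c_p(E)>0$, then some compact subset of $E$ carries a probability measure $\mu$ such that
\begin{equation}
\label{potential}
I\mu(x):=\int\frac{d\mu(y)}{|x-y|}\quad\text{belongs to }L^{p'}_{\rm loc}(\R^2),
\end{equation}
see \cite[Chapter 2]{AH}.

\head{Monotone functions.}
A continuous function $\phi$ on a disk $B$ is \emph{monotone} if, for every open $U\subset\subset B$, its maximum and its minimum on $\overline U$ are attained on $\partial U$. We denote by $\Mon(B)$ the set of monotone functions in $W^{1,p'}(B)$. The oscillation of such a function on a disk is at most its oscillation on the boundary circle. Integrating over circles one obtains the classical estimate
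\begin{equation}
\label{modulus}
\big(\osc_{B(x,r)}\phi\big)^2\log\frac{r'}{r}\le2\pi\int_B|\nabla\phi|^2\,dx
\qquad\text{if }r<r'\text{ and }B(x,r')\subseteq B.
\end{equation}
By a theorem of Ntalampekos \cite[Theorem 1.4]{Nt}, if $\phi\in\Mon(B)$ then for a.e.\ $t$ the set $\phi^{-1}(t)$ is an embedded one-dimensional topological manifold of locally finite length. Moreover \cite[Theorem 1.1]{MSZ}, for every Borel $f\ge0$,
\begin{equation}
\label{coarea1}
\int_\R\int_{\phi^{-1}(t)}f\,d\hs^1\,dt=\int_Bf|\nabla\phi|\,dx.
\end{equation}

\head{Level curves of Sobolev functions.}
Let $A\subseteq\R^2$ have finite perimeter, with $A$ or $A^c$ bounded. By \cite[Corollary 1]{ACMM} there are at most countably many rectifiable Jordan curves $\Gamma_j$, with interiors $G_j$, and signs $\sigma_j=\pm1$, such that
$$
D1_A=\sum_j\sigma_jD1_{G_j},\qquad |D1_A|=\sum_j|D1_{G_j}|=\sum_j\hs^1|_{\Gamma_j}.
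$$
If $\phi\in W^{1,1}(\R^2)$ has compact support, this applies to $A=\{\phi>t\}$ for a.e.\ $t$. We call the resulting curves $\Gamma_{t,j}$ the \emph{level curves} of $\phi$. The coarea formula in $BV$ \cite[Theorem 3.40]{AFP} gives
\begin{equation}
\label{coarea2}
\int f|\nabla\phi|\,dx=\int_\R\sum_j\int_{\Gamma_{t,j}}f\,d\hs^1\,dt,
\qquad
\int\xi\cdot\nabla\phi\,dx=\int_\R\sum_j\sigma_{t,j}\int\xi\cdot dD1_{G_{t,j}}\,dt
\end{equation}
for all Borel $f\ge0$ and all Borel fields $\xi$ with $|\xi||\nabla\phi|\in L^1(\R^2)$.

\section{The density result}
\label{secdensity}
As in \cite{GT}, we approximate the gradients first (Theorem \ref{gradients}) and then the functions (Theorem \ref{density}). Our assumption is expressed by the following notion.

\begin{definition}[Negligible sets]
A set $E\subseteq\R^2$ is \emph{$p$-negligible} if $|\phi(E\cap B)|=0$ for every disk $B$ and every $\phi\in\Mon(B)$.
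\end{definition}

Subsets and countable unions of $p$-negligible sets are $p$-negligible. We need three lemmas.

\begin{lemma}
\label{stream}
Let $\Om$ be open and bounded, and let $\psi\in L^{p'}(\Om,\R^2)$ satisfy $\int_\Om\psi\cdot\nabla v\,dx=0$ for all $v\in W^{1,\infty}(\Om)$. Then there is a compactly supported $\phi\in W^{1,p'}(\R^2)$ with $\nabla\phi=R\psi$ a.e.\ on $\Om$ and $\nabla\phi=0$ a.e.\ on $\Om^c$. Moreover $\phi$ is the limit in $W^{1,1}(\R^2)$ of smooth functions $\zeta_k$ which are constant on each component of $\Om^c$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of divergence-free fields in $C_c^\infty(\Om,\R^2)$, and let $g\in L^\infty(\Om,\R^2)$ be orthogonal to $Y$. By de Rham's theorem $g=\nabla v$ with $v$ locally Lipschitz. The truncations of $v$ belong to $W^{1,\infty}(\Om)$, and their gradients converge to $g$ boundedly a.e. Hence $\int_\Om\psi\cdot g\,dx=0$. By the Hahn--Banach theorem, $\psi$ is the limit in $L^1$ of fields $\psi_k\in Y$.

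Let $D$ be a disk containing $\overline\Om$. The field $R\psi_k$, extended by zero, is curl-free, so it is the gradient of some $\zeta_k\in C_c^\infty(D)$. This function is locally constant near $\Om^c$. By Poincar\'e's inequality $\zeta_k$ converges in $W^{1,1}(\R^2)$, and the limit has the required properties.
\end{proof}

Since $p'\ge2$, the function $\phi$ belongs to $W^{1,2}(\R^2)$. We fix mollifications $\phi_n:=\phi*\varrho_{r_n}$, with $r_n\to0$ so fast that
\begin{equation}
\label{fast}
\sum_n\|\phi_{n+1}-\phi_n\|_{W^{1,2}(\R^2)}<\infty.
\end{equation}
In the next two lemmas $\Om$, $\phi$ and $\phi_n$ keep this meaning.

\begin{lemma}
\label{values}
There is $V\subseteq\R$ with $|V|=0$ such that, for every $x\in\Om^c\setminus S(\Om)$, the sequence $\phi_n(x)$ converges to an element of $V$.
\end{lemma}

\begin{proof}
Let $K$ be a component of $\Om^c$ which is not a point, and let $a_k$ be the value of $\zeta_k$ on $K$. Take $x\in K$ and $Q:=x+[-r,r]^2$, with $r$ so small that $K\not\subseteq Q$. Then $K$ meets the boundary of every smaller concentric square. Hence the projection of $K\cap Q$ on one of the axes has measure at least $r/2$. The segments which cross $Q$ orthogonally to this axis and meet $K$ fill a set $Z$ with $|Z|\ge r^2$, and
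$$
\int_Z|\zeta_k-a_k|\,dy\le2r\int_Q|\nabla\zeta_k|\,dy.
$$
Together with Poincar\'e's inequality on $Q$, this gives
$$
\int_Q|\zeta_k-a_k|\,dy\le Cr\int_Q|\nabla\zeta_k|\,dy
$$
with an absolute constant $C$. The same inequality for $\zeta_k-\zeta_l$ shows that $a_k$ converges to a number $a_K$. In the limit
$$
\frac1{r^2}\int_Q|\phi-a_K|\,dy\le\frac Cr\int_Q|\nabla\phi|\,dy\le2C\|\nabla\phi\|_{L^2(Q)},
$$
which tends to zero with $r$. Thus $\phi_n(x)\to a_K$ at \emph{every} point $x$ of $K$.

It remains to see that the numbers $a_K$ form a null set. By \eqref{fast} and Fubini's theorem, on almost every horizontal or vertical line $L$ the sequence $\phi_n$ converges in $W^{1,2}(L)$, hence uniformly, to an absolutely continuous function $f_L$ with $f_L'=0$ a.e.\ on $L\cap\Om^c$. In particular $|f_L(L\cap\Om^c)|=0$. Choose a countable family of such lines which is dense in both directions, and let $V$ be the union of the sets $f_L(L\cap\Om^c)$. A connected set with more than one point meets one of these lines, so $a_K\in V$ for every $K$.
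\end{proof}

\begin{lemma}
\label{straight}
For every disk $B$ there is $\phi^B\in\Mon(B)$ with the following property. If $x\in B$ is joined to $\partial B$ by a path in $\overline B$ on which $\phi_n$ converges uniformly to a constant $t$, then $\phi^B(x)=t$.
\end{lemma}

\begin{proof}
For $f\in C(\overline B)$ and $x\in\overline B$ set
$$
f^\flat(x):=\sup_\gamma\min_\gamma f,\qquad f^\sharp(x):=\inf_\gamma\max_\gamma f,
$$
where $\gamma$ ranges over the paths in $\overline B$ from $x$ to $\partial B$. Then $f^\flat\le f\le f^\sharp$. Adding a segment to a path we get
$$
f^\flat(x)\ge\min\Big\{\min_{[x,y]}f,\ f^\flat(y)\Big\}\ge f^\flat(y)-\osc_{[x,y]}f.
$$
So the operation $\flat$ does not increase the oscillation on any segment, and by symmetry neither does $\sharp$. Hence, if $f$ is smooth, $\tilde f:=(f^\flat)^\sharp$ is Lipschitz and $|\nabla\tilde f|\le|\nabla f|$ a.e. Moreover, if $a\le f\le b$ along a path ending on $\partial B$, then the same bounds hold along it for $f^\flat$, and therefore for $\tilde f$.

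We check that $\tilde f$ is monotone. Let $x\in U\subset\subset B$. Every path from $x$ to $\partial B$ meets $\partial U$, so $f^\flat(x)\le\max_{\partial U}f^\flat$, and in the same way $\tilde f(x)\ge\min_{\partial U}\tilde f$. Joining $x$ to a point $y\in\partial U$ by a segment in $\overline U$ we also get
$$
\tilde f(x)\le\max\Big\{\max_{\overline U}f^\flat,\ \tilde f(y)\Big\}
=\max\Big\{\max_{\partial U}f^\flat,\ \tilde f(y)\Big\}\le\max_{\partial U}\tilde f.
$$

Now take $f=\phi_n$. The functions $\tilde\phi_n$ are monotone, their gradients are bounded in $L^{p'}(B)$, and $\tilde\phi_n(x)\to t$ for all $x,t$ as in the statement. We may assume that at least one such $x$ exists. By \eqref{modulus} a subsequence of $\tilde\phi_n$ then converges locally uniformly in $B$. Its limit is the required function.
\end{proof}

\begin{theorem}
\label{gradients}
Let $\Om$ be open and bounded, with $S(\Om)$ $p$-negligible. Then for every $u\in W^{1,p}(\Om)$ there are $v_n\in W^{1,\infty}(\Om)$ such that $\nabla v_n\to\nabla u$ in $L^p(\Om,\R^2)$.
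\end{theorem}

\begin{proof}
By \cite{MS} we may assume $u\in C^\infty(\Om)$. By the Hahn--Banach theorem it is enough to prove that $\int_\Om\psi\cdot\nabla u\,dx=0$ for every $\psi$ as in Lemma \ref{stream}. Let $\phi$ and $\phi_n$ be associated with $\psi$ as above.

\head{Step 1: Almost all level curves lie in $\Om$.}
The Borel function
$$
\rho:=|\nabla\phi_1|+\sum_{n\ge1}|\nabla\phi_{n+1}-\nabla\phi_n|
$$
belongs to $L^2(\R^2)$, so $\rho|\nabla\phi|$ is integrable. By \eqref{coarea2}, for a.e.\ $t$ and every $j$, the function $\rho$ is integrable on $\Gamma_{t,j}$, and $\hs^1$-a.e.\ point of $\Gamma_{t,j}$ is a Lebesgue point of $\phi$. The set $\{\phi>t\}$ has density $1/2$ at $\hs^1$-a.e.\ point of $\Gamma_{t,j}$, and at such a point the Lebesgue value can only be $t$. Hence $\phi_n\to t$ a.e.\ on $\Gamma_{t,j}$. Since $|\nabla\phi_n|\le\rho$ everywhere, the $\phi_n$ are equicontinuous along $\Gamma_{t,j}$, so that
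$$
\phi_n\to t\quad\text{uniformly on }\Gamma_{t,j}.
$$

Discard also the values $t\in V$, and the values $t\in\phi^B(S(\Om)\cap B)$ for all disks $B$ with rational center and radius. They form a null set, because $S(\Om)$ is $p$-negligible. For the remaining $t$, Lemma \ref{values} shows that $\Gamma_{t,j}$ does not meet $\Om^c\setminus S(\Om)$. Suppose that $x\in\Gamma_{t,j}\cap S(\Om)$, and choose a rational disk $B$ which contains $x$ but not the whole curve. Lemma \ref{straight} gives $t=\phi^B(x)$, which has been excluded. Thus $\Gamma_{t,j}\subseteq\Om$.

\head{Step 2: The orthogonality relation.}
Let $\xi:=R\nabla u$ on $\Om$ and $\xi:=0$ on $\Om^c$. By \eqref{coarea2},
$$
\int_\Om\psi\cdot\nabla u\,dx=\int\xi\cdot\nabla\phi\,dx=\int_\R\sum_j\sigma_{t,j}\int\xi\cdot dD1_{G_{t,j}}\,dt.
$$
If $\Gamma_{t,j}\subseteq\Om$, then $u$ agrees near this curve with some $w\in C_c^\infty(\R^2)$, and
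$$
\int\xi\cdot dD1_{G_{t,j}}=-\int_{G_{t,j}}{\rm div}(R\nabla w)\,dx=0.
$$
The conclusion follows from Step 1.
\end{proof}

\begin{theorem}
\label{density}
Let $1\le p\le2$, and let $\Om\subseteq\R^2$ be an open set, not necessarily bounded, such that $S(\Om)$ is $p$-negligible. Then the functions in $C^\infty(\Om)\cap W^{1,\infty}(\Om)$ which vanish outside a bounded set are dense in $W^{1,p}(\Om)$.
\end{theorem}

\begin{proof}
It is enough to approximate a bounded $u\in W^{1,p}(\Om)$ vanishing outside some $B(0,r)$. The set $\Om':=\Om\cap B(0,2r)$ satisfies $S(\Om')\subseteq S(\Om)$. Let $v_n$ be given by Theorem \ref{gradients} on $\Om'$. By Poincar\'e's inequality, after adding a constant to $v_n$ on each component of $\Om'$ we have $v_n\to u$ in $L^p_{\rm loc}(\Om')$, and a.e.\ along a subsequence. Truncate $v_n$ at the levels $\pm M$, where $M:=\|u\|_\infty+1$. The truncations belong to $W^{1,\infty}(\Om')$, have gradients $1_{\{|v_n|<M\}}\nabla v_n$, and converge to $u$ in $W^{1,p}(\Om')$. Multiplying them by a function in $C_c^\infty(B(0,2r))$ equal to $1$ on $B(0,r)$, we get approximations in $W^{1,\infty}(\Om)$ which vanish outside a bounded set.

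Let $v$ be one of these. Take a smooth partition of unity $(\chi_j)$ subordinate to a locally finite cover of $\Om$, of bounded overlap, by open sets $U_j\subset\subset\Om$ of diameter at most $1$. As in \cite{MS}, the smooth function $\sum_j\varrho_{\eps_j}*(\chi_jv)$ is close to $v$ in $W^{1,p}(\Om)$ if the $\eps_j$ are small. Its gradient is
$$
\sum_j\varrho_{\eps_j}*(\chi_j\nabla v)+\sum_j\big[\varrho_{\eps_j}*(v\nabla\chi_j)-v\nabla\chi_j\big].
$$
For small $\eps_j$ the first sum is bounded because of the bounded overlap, and the second because each $v\nabla\chi_j$ is uniformly continuous.
\end{proof}

\section{The converse result}
\label{secconverse}
We now show that every Borel set which is not negligible produces a counterexample. We begin by passing a family of disjoint arcs through the set.

\begin{lemma}
\label{arcs}
Let $E$ be a Borel set which is not $p$-negligible. Then there are a compact set $T\subseteq\R$ with $|T|>0$, a function $g\in L^{p'}(\R^2)$, and a continuous injective map $(t,s)\mapsto\gamma_t(s)$ from $T\times[-1,1]$ to $\R^2$, such that each $\gamma_t$ is Lipschitz, $\gamma_t(0)\in E$, and
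\begin{equation}
\label{bary}
\int_T\int_{\gamma_t}f\,d\hs^1\,dt\le\int fg\,dx\qquad\text{for every Borel }f\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in\Mon(B)$ be such that $\phi(E\cap B)$ is not null. Consider the pairs $(t,\gamma)\in\R\times C([-1,1],B)$ such that $\gamma$ is injective and Lipschitz, $\gamma(0)\in E$, and $\phi\circ\gamma\equiv t$. They form a Borel set. By Ntalampekos' theorem its projection on $\R$ contains almost all of $\phi(E\cap B)$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} there is a Lebesgue measurable selection $t\mapsto\gamma_t$ on this projection. By Lusin's theorem it is continuous on a compact set $T$ of positive measure. The arcs are disjoint, since they lie in different level sets, and \eqref{bary} holds with $g:=|\nabla\phi|1_B$ by \eqref{coarea1}.
\end{proof}

\begin{theorem}
\label{converse}
Let $1\le p\le2$, and let $E$ be a Borel set which is not $p$-negligible. Then there is a bounded connected open set $\Om$ such that $\bigcup_{q>p}W^{1,q}(\Om)$ is not dense in $W^{1,p}(\Om)$, the set $S(\Om)$ is a compact subset of $E$, and the other bounded components of $\Om^c$ are countably many segments.
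\end{theorem}

\begin{proof}
We may assume $|E|=0$. Indeed, if $|E|>0$ we replace $E$ by a horizontal section of positive length, which the function $x_1$ shows to be not negligible. Let $T$, $g$, $\gamma_t$ be given by Lemma \ref{arcs}. By continuity, after shrinking $T$ we can find a disk $B=B(x_0,3r)$ such that $\gamma_t(0)\in B(x_0,r)$ and $\gamma_t(\pm1)\notin B$ for all $t\in T$. Fix $\eta\in C_c^\infty(B)$ with $\eta=1$ on $B(x_0,2r)$.

\head{Step 1: A flow along the arcs and its approximation.}
For $k\ge1$ let $\eps_k:=2^{-k-3}$ and $s_k:=\min\{k,p'\}$. The compact set $\{\gamma_t(0):t\in T\}$ has zero area. So we can choose $\delta_k\to0$, with $0<\delta_k<r/2$, such that its $2\delta_k$-neighborhood $O_k$ satisfies
$$
\|g\|_{L^{s_k}(O_k)}\le\eps_k/k.
$$
Averaging over translations, we find a square grid of mesh $\delta_k$ such that the set of $t$ for which $\gamma_t(0)$ has distance less than $\eps_k\delta_k$ from the grid lines has measure at most $4\eps_k|T|$. We remove all these relatively open sets from $T$. What remains is compact and has positive measure, and we call it $T$ again. Set
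$$
F:=\{\gamma_t(0):t\in T\},\qquad L^\pm:=\{\gamma_t(\pm s):t\in T,\ 0<s\le1\},\qquad L:=L^-\cup F\cup L^+.
$$
The sets $L^-,F,L^+$ are disjoint, and $F$ and $F\cup L^\pm$ are compact. Since $F$ avoids all the grids, it is totally disconnected.

By \eqref{bary}, the formula
\begin{equation}
\label{flow}
\int\psi\cdot\xi\,dx=\int_T\int_{-1}^1\xi(\gamma_t(s))\cdot\gamma_t'(s)\,ds\,dt,
\qquad\xi\text{ bounded and Borel},
\end{equation}
defines a field $\psi$ with $|\psi|\le g$. It vanishes outside $L$ and is divergence-free in $B$. Thus $\psi=R\nabla\phi$ in $B$, where $\phi\in W^{1,p'}(B)$ is locally constant on $B\setminus L$.

For each open square $Q$ of the $k$-th grid which meets $F$, take $\chi_Q\in C_c^\infty(Q)$ with $0\le\chi_Q\le1$, $\chi_Q=1$ near $F\cap Q$, and $|\nabla\chi_Q|\le C/(\eps_k\delta_k)$. On $B$ define
$$
\psi_k:=R\nabla\Big(\phi+\sum_Q\chi_Q(\phi_Q-\phi)\Big).
$$
This field is divergence-free, vanishes near $F$, is smooth on $B\setminus L$, and equals $\psi$ outside the $2\delta_k$-neighborhood of $F$. Poincar\'e's inequality on a square holds with a constant independent of the exponent, so
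$$
\|\psi_k-\psi\|_{L^{s_k}(B)}\le C\eps_k^{-1}\|g\|_{L^{s_k}(O_k)}\le C/k.
$$
Therefore
\begin{equation}
\label{psik}
\psi_k\to\psi\quad\text{in }L^{q'}(B,\R^2)\text{ for every }q>p.
\end{equation}

\head{Step 2: A wall between $L^+$ and $L^-$.}
Take a Whitney decomposition of $(L^-\cup F)^c$ into closed dyadic squares, each with diameter at most its distance from $L^-\cup F$. Select the squares which meet $L^+$, and let $P$ be their union. Then $P$ is bounded, contains $L^+$ in its interior, and does not meet $L^-\cup F$. The selected squares form a locally finite family in $F^c$. Indeed, if one of them meets $B(z,\eps)$ with $z\in L^-$, then $\dist(z,L^+)\le2\eps$, which is impossible for small $\eps$.

Consequently $\partial P\setminus F$ is the union of a family of nondegenerate segments $I_j=Q_j\cap Q_j'$, $j\ge1$, locally finite in $F^c$, where $Q_j$ is a selected square and $Q_j'$ is an adjacent square which is not selected. These segments meet each other only at endpoints, and do not meet $L$. On $I_j$ each field $\eta\psi_k$ is continuous, and it vanishes if $k$ is large. Hence
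$$
M_j:=\sup_k\max_{I_j}|\eta\psi_k|<\infty.
$$

\head{Step 3: Perforating the wall.}
Fix exponents $q_j>p$ with $q_j\to p$, and with $q_j<2$ if $p<2$. Divide $I_j$ into $N_j$ parts of equal length $d_j$, and let $Z_j$ be the set of their endpoints. For $0<\tau_j<d_j/3$, the set
$$
\Sigma_j:=\{x\in I_j:\dist(x,Z_j)\ge\tau_j\}
$$
consists of $N_j$ disjoint closed segments, which we call slits. We claim that $N_j$ and $\tau_j$ can be chosen so that the following two properties hold.
\begin{itemize}
\item[(a)] There is a Lipschitz function $\omega_j\ge0$ with $\|\omega_j\|_{W^{1,p}(\R^2)}\le2^{-j}$, supported within distance $\frac12\dist(I_j,L)$ from $I_j$, such that $\omega_j\ge1$ on $B(z,2\tau_j)$ for all $z\in Z_j$.
\item[(b)] If $v\in W^{1,q_j}({\rm int}(Q_j\cup Q_j')\setminus\Sigma_j)$ and $[v]$ is the difference of its two traces on $I_j$, then
$$
M_j\int_{I_j}|[v]|\,d\hs^1\le2^{-j}\|\nabla v\|_{L^{q_j}(Q_j\cup Q_j')}.
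$$
\end{itemize}
We drop the index $j$. The constants below may depend on $j$, but not on $N$ or $\tau$. Let $J$ be one of the $N$ parts, let $Q_J\subseteq Q$ be the square with side $J$, and let $f\in W^{1,q}({\rm int}\,Q_J)$ be the difference between $v$ and its reflection across $J$. The trace of $f$ on $J$ is $[v]$, and it vanishes on a segment of length $\tau$.

Suppose $p<2$, and let $q^*:=q/(2-q)$. The scale invariant trace inequality
$$
\|f-f_{Q_J}\|_{L^{q^*}(J)}\le C\|\nabla f\|_{L^q(Q_J)}
$$
gives first $|f_{Q_J}|\le C\tau^{-1/q^*}\|\nabla f\|_{L^q(Q_J)}$, and then $\int_J|f|\,d\hs^1\le Cd\tau^{-1/q^*}\|\nabla f\|_{L^q(Q_J)}$. Summing over $J$ by H\"older's inequality we obtain
$$
\int_I|[v]|\,d\hs^1\le C(N\tau^{2-q})^{-1/q}\|\nabla v\|_{L^q(Q\cup Q')}.
$$
On the other hand $\omega:=(3-\dist(\cdot,Z)/\tau)^+$ satisfies $\|\omega\|_{W^{1,p}}^p\le CN\tau^{2-p}$. Take $\tau:=N^{-\beta}$ with $\frac1{2-p}<\beta<\frac1{2-q}$. Since $\beta>1$, for large $N$ we have $\tau<d/3$, and (a) and (b) hold.

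Suppose $p=2$. Then $q>2$, and Morrey's inequality gives $\max_J|f|\le Cd^{1-2/q}\|\nabla f\|_{L^q(Q_J)}$. Thus
$$
\int_I|[v]|\,d\hs^1\le CN^{-1/q'}\|\nabla v\|_{L^q(Q\cup Q')}
$$
for every $\tau$. We fix $N$ so that (b) holds. Since $c_2(Z)=0$, (a) holds for small $\tau$. This proves the claim.

Let $D$ be a disk which compactly contains the union of $B$, $L$, the selected squares and their neighbors, and set
$$
\Om:=D\setminus\Big(F\cup\bigcup_j\Sigma_j\Big).
$$
The slits are pairwise disjoint and form a locally finite family in $F^c$. So $\Om$ is open, and the components of $\Om^c$ are $D^c$, the slits, and the points of $F$. In particular $S(\Om)=F\subseteq E$. The set $D\setminus F$ is connected, because $F$ is compact and totally disconnected. A path in it meets only finitely many slits and can be led around them. Hence $\Om$ is connected.

\head{Step 4: A separating functional.}
Consider the continuous linear functional
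$$
\Lambda(v):=\int_\Om\psi\cdot\nabla(\eta v)\,dx,\qquad v\in W^{1,p}(\Om),
$$
and the function $u:=1_P\,(1-\sum_j\omega_j)^+$. The supports of the $\omega_j$ avoid $L$ and form a locally finite family in $F^c$, and $u$ vanishes near $\Om\cap\partial P$. So $u$ is locally Lipschitz in $\Om$, equals $1$ near $L^+$, and equals $0$ near $L^-$. By (a) it belongs to $W^{1,p}(\Om)$. Formula \eqref{flow} with $\xi=1_{L^+}\nabla\eta$ gives
$$
\Lambda(u)=\int_T\big[\eta(\gamma_t(1))-\eta(\gamma_t(0))\big]\,dt=-|T|\ne0.
$$

Now let $v\in W^{1,q}(\Om)$ with $q>p$. Then $\eta v\in BV_{\rm loc}(B\setminus F)$, and the singular part of its derivative is $\sum_j\eta[v]n_j\hs^1|_{I_j}$ for suitable unit normals $n_j$. It follows that
\begin{equation}
\label{parts}
\int_{\Om\cap B}\psi_k\cdot\nabla(\eta v)\,dx=-\sum_j\int_{I_j}[v]\,\eta\psi_k\cdot n_j\,d\hs^1.
\end{equation}
Indeed this identity holds for the mollifications of $\psi_k$, which are smooth and divergence-free near $\supp\eta$ and vanish in a fixed neighborhood of $F$. On $\supp\eta$ they converge to $\psi_k$ in $L^{q'}$, and uniformly along the finitely many $I_j$ which matter.

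The $j$-th term in \eqref{parts} vanishes for large $k$, and is bounded by $M_j\int_{I_j}|[v]|\,d\hs^1<\infty$. These bounds are summable by (b), since $q_j\le q$ for large $j$. Letting $k\to\infty$ and using \eqref{psik} we get $\Lambda(v)=0$. Hence $u$ is not in the closure of $\bigcup_{q>p}W^{1,q}(\Om)$.
\end{proof}

Theorems \ref{density} and \ref{converse} together give our main result.

\begin{theorem}
\label{main}
Let $1\le p\le2$ and let $E\subseteq\R^2$ be a Borel set. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is $p$-negligible.
\item[(ii)] For every open set $\Om$ with $S(\Om)\subseteq E$, the space $C^\infty(\Om)\cap W^{1,\infty}(\Om)\cap W^{1,p}(\Om)$ is dense in $W^{1,p}(\Om)$.
\item[(iii)] For every bounded connected open set $\Om$ with $S(\Om)\subseteq E$, the space $\bigcup_{q>p}W^{1,q}(\Om)$ is dense in $W^{1,p}(\Om)$.
\end{itemize}
\end{theorem}

\begin{remark}
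This is the best possible hypothesis on the location of the point components. It is not a criterion for a single domain, and no such criterion can depend on $S(\Om)$ alone. Indeed, for $p>1$ Proposition \ref{notnegl} allows us to apply Theorem \ref{converse} to a set with $\hs^1(E)=0$. The domains $\Om$ and $D\setminus F$ in its proof have the same point components, but density holds on the second, since $W^{1,p}(D\setminus F)=W^{1,p}(D)$.
\end{remark}

\section{Negligible sets and capacity}
\label{seccap}

\subsection{Conditions on the size}

\begin{proposition}
\label{capzero}
If $c_p(E)=0$, then $E$ is $p$-negligible.
\end{proposition}

\begin{proof}
We may assume that $E$ is Borel. Suppose that it is not negligible, apply Lemma \ref{arcs}, and let $a:=\min_{t\in T}|\gamma_t(1)-\gamma_t(0)|>0$. If $w\in C_c^\infty(\R^2)$ and $w\ge1$ on the compact set $F:=\{\gamma_t(0):t\in T\}$, then
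$$
1\le\int_{\gamma_t}\big(|\nabla w|+|w|/a\big)\,d\hs^1\qquad\text{for all }t\in T.
$$
By \eqref{bary} we get $|T|\le C\|g\|_{p'}\|w\|_{W^{1,p}}$. So $c_p(E)\ge c_p(F)>0$.
\end{proof}

This proves \eqref{intro1}. A set which meets every component of $\Om^c$ contains $S(\Om)$, so the domains of \cite{GT} satisfy $c_p(S(\Om))=0$. To go in the opposite direction we need a way of producing monotone functions.

\begin{lemma}
\label{smoothing}
Let $F$ be a nonempty compact subset of a disk $B$, and let $\delta:=\frac12\dist(\cdot,F)$. Let $G:\R^2\to\R$ be bounded, nondecreasing in each variable, and continuous at the points of $F$. Suppose that for some $g\in L^{p'}(B)$ and a.e.\ $x\in B$
\begin{equation}
\label{oscG}
\osc_{B(x,r)}G\le r\,g(x)\qquad\text{for all }r>\delta(x).
\end{equation}
Then there is $\phi\in\Mon(B)$ with $\phi=G$ on $F$.
\end{lemma}

\begin{proof}
For $\eps\ge0$ set
$$
\phi_\eps(x):=\int G\big(x+(\delta(x)+\eps)z\big)\varrho(z)\,dz.
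$$
The function $\phi:=\phi_0$ is continuous and equals $G$ on $F$. Since $\delta$ is $\frac12$-Lipschitz, for $|z|\le1$ both coordinates of $x+\delta(x)z$ increase when $x$ moves in the direction $(1,1)$. So $\phi$ is nondecreasing in this direction, and hence monotone. The derivatives of $G*\varrho_r(x)$ with respect to $x$ and $r$ are bounded by $Cr^{-1}\osc_{B(x,r)}G$. Therefore $\phi_\eps$ is Lipschitz for $\eps>0$, with $|\nabla\phi_\eps|\le Cg$ a.e.\ in $B$. As $\phi_\eps\to\phi$ pointwise and boundedly, $\phi\in W^{1,p'}(B)$.
\end{proof}

\begin{proposition}
\label{notnegl}
A Borel set $E$ is not $p$-negligible in each of the following cases.
\begin{itemize}
\item[(i)] $E$ lies on a line and $c_p(E)>0$.
\item[(ii)] $E$ has positive Hausdorff measure with respect to a continuous increasing gauge $h$ such that
$$
\int_0^1\Big(\frac{h(r)}{r^{2-p}}\Big)^{1/p}\,\frac{dr}r<\infty.
$$
\end{itemize}
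\end{proposition}

\begin{proof}
(i) Let the line be $\{x_2=0\}$. For $p=1$ use the function $x_1$. For $p>1$ take $\mu$ as in \eqref{potential}, with compact support $F\subseteq E$. It has no atoms, because $p'\ge2$. So $G(x):=\mu(\{y:y_1\le x_1\})$ is continuous and $G(F)=[0,1]$. If $r>\delta(x)$, then $|x_2|<2r$, and
$$
\osc_{B(x,r)}G\le\mu(B(x,3r))\le3r\,I\mu(x).
$$
Lemma \ref{smoothing} applies.

(ii) By Frostman's lemma \cite[Section II]{Ca} there is a measure $\mu\ne0$, with compact support in $E$, such that $\mu(B(x,r))\le h(r)$ for all $x$ and $r$. The numbers
$$
\eps_n:=\big(2^{n(2-p)}h(2^{-n})\big)^{1/p}
$$
are summable. By Fubini's theorem and the Borel--Cantelli lemma we can translate the dyadic grids so that $\mu$-a.e.\ point has distance at least $\eps_n2^{-n}$ from the lines of the grid of mesh $2^{-n}$, for all large $n$. Hence there are a half-open dyadic square $Q_0$ of side $2^{-n_0}$ and a compact set $F\subseteq E\cap Q_0$, with $\mu(F)>0$, whose points have this property for all $n\ge n_0$. We restrict $\mu$ to $F$.

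Let $z:Q_0\to[0,1[$ be obtained by rescaling $Q_0$ to the unit square and interlacing the binary digits of the two coordinates. This map is injective and increasing in each variable, and every half-open dyadic square $Q\subseteq Q_0$ is the preimage of an interval. So $G(x):=\mu(\{y:z(y)\le z(x)\})$ is nondecreasing in each variable, and $\osc_QG\le\mu(Q)$. In particular $G$ is continuous at the points of $F$. Since $\mu$ has no atoms, $G$ pushes $\mu$ forward to Lebesgue measure on $[0,\mu(F)]$, so $|G(F)|>0$. We extend $G$ to $\R^2$ by setting $G(x):=\sup\{G(y):y\in Q_0,\ y_1\le x_1,\ y_2\le x_2\}$, with $\sup\emptyset=0$.

It remains to check \eqref{oscG}. Let $r>\delta(x)$, so that all points of $B(x,r)$ are within distance $3r$ from $F$. If $B(x,r)\not\subseteq Q_0$, then $3r\ge\eps_{n_0}2^{-n_0}$, and $r^{-1}\osc_{B(x,r)}G$ is bounded by a constant. Otherwise let $Q$ be the smallest dyadic square containing $B(x,r)$, and let $2^{-n+1}$ be its side. Then $B(x,r)$ meets the cross $X_Q$ which divides $Q$ into four. Hence $r\ge\dist(x,X_Q)$ and $3r\ge\eps_n2^{-n}$, and
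$$
r^{-1}\osc_{B(x,r)}G\le g_Q(x):=\frac{4\mu(Q)\,1_Q(x)}{\eps_n2^{-n}+\dist(x,X_Q)}.
$$
Note that $\mu(Q)\le4h(2^{-n})$. If $p=1$ this gives $g_Q\le16$. If $p>1$ it gives
$$
\int g_Q^{p'}\,dx\le C\mu(Q)^{p'}2^{-n}(\eps_n2^{-n})^{1-p'}\le C\mu(Q)\,\eps_n,
$$
and the sum over all $Q$ is at most $C\mu(F)\sum_n\eps_n$. In both cases $\sup_Qg_Q\in L^{p'}(\R^2)$, and Lemma \ref{smoothing} applies.
\end{proof}

\begin{remark}
In (ii) one may take $h(r)=r^{2-p}(\log\frac1r)^{-\alpha}$ for small $r$, with any $\alpha>p$. So $p$-negligible Borel sets have dimension at most $2-p$, and some compact sets of dimension exactly $2-p$ are not $p$-negligible. By Theorem \ref{converse}, the hypothesis $\hs^{2-p}(E)=0$ of \cite{GT} cannot be relaxed to $\dim E\le2-p$.
\end{remark}

\subsection{A negligible set of positive capacity}

\begin{theorem}
\label{exotic}
For every $1\le p\le2$ there is a $p$-negligible compact set $E\subseteq\R^2$ with $c_p(E)>0$.
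\end{theorem}

We prepare the proof for $1<p\le2$. Let $D$ be the unit disk. Given $\kappa,\lambda>0$, a \emph{$(\kappa,\lambda)$-block} in a disk $B$ is a pair $(A,\nu)$ as follows. The set $A\subseteq B$ is a finite union of disjoint closed disks, $\nu$ is a probability measure on $A$ with a positive constant density on each of them, and
\begin{align}
\Big|\int w\,d\nu-w_{\partial B}\Big|&\le\lambda^{1/p'}\|\nabla w\|_{L^p(B)}&&\text{for all }w\in C^1(\overline B),\label{B1}\\
|\phi(A)|&\le(\kappa\lambda)^{-1/p'}\|\nabla\phi\|_{L^{p'}(B)}&&\text{for all }\phi\in\Mon(B).\label{B2}
\end{align}
The first inequality bounds the capacity of $A$ from below. The second says that, for large $\kappa$, the monotone images of $A$ are small in comparison. A dilation by a factor $r$ turns a $(\kappa,\lambda)$-block into a $(\kappa,r^{2-p'}\lambda)$-block. We call $\kappa$ \emph{attainable} if there is a $(\kappa,\lambda)$-block in $D$ for every sufficiently large $\lambda$.

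The first lemma replaces a measure by a fine layer of blocks.

\begin{lemma}
\label{layer}
Let $\kappa$ be attainable and let $\lambda,\delta>0$. Let $U\subseteq D$ be open, and let $\nu$ be a probability measure on $U$ with a bounded, positive, continuous density. Then there are finitely many nonoverlapping closed squares $Q_i\subseteq U$ of diameter less than $\delta$, with $\nu(\bigcup Q_i)>1-\delta$, weights $m_i\ge\nu(Q_i)$ with sum $1$, disks $B_i\subseteq Q_i$, and blocks $(A_i,\nu_i)$ in $B_i$, with the following properties. The set $W:=\bigcup B_i$ has area less than $\delta$. The measure $\tilde\nu:=\sum m_i\nu_i$ satisfies
\begin{equation}
\label{L1}
\Big|\int w\,d\tilde\nu-\int w\,d\nu\Big|\le\lambda^{1/p'}\|\nabla w\|_{L^p(W)}+\delta\|\nabla w\|_{L^p(D)}\qquad\text{for all }w\in C^1(\overline D).
\end{equation}
Finally, if $J$ is a set of indices and $\phi\in\Mon(B_i)$ for all $i\in J$, then
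\begin{equation}
\label{L2}
\Big|\phi\Big(\bigcup_{i\in J}A_i\Big)\Big|\le(\kappa\lambda)^{-1/p'}\Big(\sum_{i\in J}m_i\Big)^{1/p}\|\nabla\phi\|_{L^{p'}(\bigcup_{i\in J}B_i)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_i$ be the squares of a grid of mesh $d$ which lie in $U$, and let $m_i:=\nu(Q_i)/\nu(\bigcup_jQ_j)$. For small $d$ we have $m_i\le Cd^2$. Let $B_i$ be concentric with $Q_i$ and of radius $\tau d$, where $\tau<1/2$ is fixed with $\pi^2\tau^2<\delta$. Since
$$
(\tau d)^{p'-2}\lambda m_i^{1-p'}\ge c\,d^{-p'}
$$
with $c>0$ independent of $d$ and $i$, for small $d$ there is a $(\kappa,\lambda m_i^{1-p'})$-block $(A_i,\nu_i)$ in every $B_i$. Summing \eqref{B2} and \eqref{B1} by H\"older's inequality, we obtain \eqref{L2} and
$$
\Big|\int w\,d\tilde\nu-\sum_im_iw_{\partial B_i}\Big|\le\lambda^{1/p'}\sum_im_i^{1/p'}\|\nabla w\|_{L^p(B_i)}\le\lambda^{1/p'}\|\nabla w\|_{L^p(W)}.
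$$
By the trace and Poincar\'e inequalities, $|w_{\partial B_i}-w_{Q_i}|\le C_\tau d^{-1}\|\nabla w\|_{L^1(Q_i)}$. Moreover $f_d:=\sum m_id^{-2}1_{Q_i}$ has integral $1$ and converges boundedly a.e.\ to the density $f$ of $\nu$ as $d\to0$. Using Poincar\'e's inequality on $D$ we get
$$
\Big|\sum_im_iw_{\partial B_i}-\int w\,d\nu\Big|\le C\big(d+\|f_d-f\|_{p'}\big)\|\nabla w\|_{L^p(D)},
$$
with $C$ independent of $d$. All the assertions follow if $d$ is small.
\end{proof}

In the next lemma we superpose two layers. Their capacities almost add up, but their images under a monotone function are forced to overlap.

\begin{lemma}
\label{gain}
There are arbitrarily large attainable numbers.
\end{lemma}

\begin{proof}
For $0<r\le1/4$ set
$$
U^0:=B(0,r),\qquad U^1:=\{r<|x|<1/2\},\qquad\ell:=\int_{U^1}|x|^{-p'}\,dx.
$$
Since $p'\ge2$, $\ell$ takes all large values as $r\to0$. Let $\nu^0$ be the normalized area on $U^0$, and let $\nu^1:=\ell^{-1}|x|^{-p'}1_{U^1}\,dx$.

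\head{Step 1: Two radial estimates.}
For a radial probability measure $\nu$ on $D$ with bounded density, integration along rays gives
$$
w_{\partial D}-\int w\,d\nu=\int_D\frac{\nu(B(0,|x|))}{2\pi|x|^2}\,x\cdot\nabla w\,dx.
$$
Let $k(x):=1/\max\{|x|,r\}$. We deduce that, for $i=0,1$,
\begin{equation}
\label{rad1}
\Big|\int w\,d\nu^i-w_{\partial D}\Big|\le\int_Dk|\nabla w|\,dx,\qquad\text{where}\quad\int_Dk^{p'}\,dx\le C_0\ell
\end{equation}
and $C_0$ depends only on $p$.

Next let $\phi\in\Mon(D)$, let $V\subseteq\phi(\overline{U^0})$ be a Borel set, and let $Z:=U^1\cap\phi^{-1}(V)$. By monotonicity $\phi$ takes every value of $V$ on each circle $\partial B(0,s)$ with $r<s<1/2$. So $|V|\le\int_{Z\cap\partial B(0,s)}|\nabla\phi|\,d\hs^1$ for a.e.\ such $s$. Multiplying by $s^{1-p'}$ and integrating we get
\begin{equation}
\label{rad2}
\frac{\ell\,|V|}{2\pi}\le\int_Z|\nabla\phi|\,|x|^{1-p'}\,dx.
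\end{equation}
As $(1-p')p=-p'$, H\"older's inequality yields $|\phi(\overline{U^0})|\le2\pi\ell^{-1/p'}\|\nabla\phi\|_{L^{p'}(D)}$. With \eqref{rad1}, this shows that $(\overline{U^0},\nu^0)$ is a $(\kappa_0,C_0\ell)$-block, where $\kappa_0:=(2\pi)^{-p'}/C_0$. So $\kappa_0$ is attainable.

\head{Step 2: A block with two layers.}
Let $\kappa$ be attainable, let $0<\theta\le1/10$, and define $\lambda$ by
\begin{equation}
\label{lambda}
\kappa\lambda=(96\pi\theta)^{-p'}\ell.
\end{equation}
For $i=0,1$ apply Lemma \ref{layer} to $(U^i,\nu^i)$ with parameters $\kappa$, $2^{p'-1}\lambda$ and $\delta_i$. Here $\delta_0$ will be chosen first, and $\delta_1\le\min\{\delta_0,\theta\}$ will be chosen after the first layer has been fixed. Call $A^i$ the union of the blocks of the layer, and $W^i$, $\tilde\nu^i$ the corresponding set and measure. Put
$$
A:=A^0\cup A^1,\qquad W:=W^0\cup W^1,\qquad\tilde\nu:=\tfrac12(\tilde\nu^0+\tilde\nu^1).
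$$
By \eqref{L1}, \eqref{rad1} and H\"older's inequality,
\begin{multline*}
\Big|\int w\,d\tilde\nu-w_{\partial D}\Big|\le\lambda^{1/p'}\|\nabla w\|_{L^p(W)}+(C_0\ell)^{1/p'}\|\nabla w\|_{L^p(D\setminus W)}\\
+\big(\delta_0+r^{-1}(2\delta_0)^{1/p'}\big)\|\nabla w\|_{L^p(D)}.
\end{multline*}
The first two terms add up to at most $(\lambda+C_0\ell)^{1/p'}\|\nabla w\|_{L^p(D)}$. So we can fix $\delta_0$ in such a way that $(A,\tilde\nu)$ satisfies \eqref{B1} in $D$ with $\lambda':=\lambda+2C_0\ell$ in place of $\lambda$.

We claim that, if $\delta_1$ is small, every $\phi\in\Mon(D)$ with $|\phi(A)|=1$ satisfies
\begin{equation}
\label{claim}
\int_D|\nabla\phi|^{p'}\,dx\ge(1+\theta)\kappa\lambda.
\end{equation}
Suppose that $\phi$ violates \eqref{claim}. Let $M$ be the number of disks of $A^0$. By \eqref{modulus} we may choose $\delta_1$, independently of $\phi$, so that $\phi$ oscillates by at most $1/(16M)$ on every square of the second layer. By \eqref{L2},
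$$
|\phi(A^1)|\le2^{-1/p}(1+\theta)^{1/p'}\le(11/20)^{1/2}<3/4,
$$
so that $|\phi(A^0)|\ge1/4$. The set $\phi(A^0)$ is a union of $M$ intervals. Shorten each of them by $1/(16M)$ at both ends, discarding those which are too short. We obtain a set $V$ with $|V|\ge1/8$. Let $Z:=U^1\cap\phi^{-1}(V)$, and let $m$ be the total weight of the squares of the second layer which meet $Z$. Then $\nu^1(Z)\le m+\delta_1$.

These squares are mapped into $\phi(A^0)$, so their blocks may be omitted from $A$ without changing $\phi(A)$. Hence \eqref{L2} gives
\begin{align*}
1&\le(\kappa\lambda)^{-1/p'}2^{-1/p}\Big(\|\nabla\phi\|_{L^{p'}(W^0)}+(1-m)^{1/p}\|\nabla\phi\|_{L^{p'}(W^1)}\Big)\\
&\le(\kappa\lambda)^{-1/p'}(1-m/2)^{1/p}\|\nabla\phi\|_{L^{p'}(W)}.
\end{align*}
Since $p'/p\ge1$, we get $\int_W|\nabla\phi|^{p'}\,dx\ge(1+m/2)\kappa\lambda$. As \eqref{claim} fails, it follows that
$$
m\le2\theta,\qquad\nu^1(Z)\le3\theta,\qquad\int_{D\setminus W}|\nabla\phi|^{p'}\,dx\le\theta\kappa\lambda.
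$$
Now split the integral in \eqref{rad2} over $Z\setminus W$ and $Z\cap W^1$. H\"older's inequality gives
$$
\frac\ell{16\pi}\le(\theta\kappa\lambda)^{1/p'}(3\theta\ell)^{1/p}+(2\kappa\lambda)^{1/p'}r^{1-p'}\delta_1^{1/p}.
$$
By \eqref{lambda} the first term on the right is at most $\ell/(32\pi)$. For small $\delta_1$ this is a contradiction, and \eqref{claim} is proved.

\head{Step 3: Conclusion.}
By homogeneity, \eqref{claim} shows that $(A,\tilde\nu)$ is a $(\kappa',\lambda')$-block, where
$$
\kappa':=\frac{(1+\theta)\kappa\lambda}{\lambda'}=\frac{(1+\theta)\kappa}{1+C_1\kappa\theta^{p'}},\qquad C_1:=2C_0(96\pi)^{p'}.
$$
The number $\kappa'$ does not depend on $r$, while $\lambda'$ is a fixed multiple of $\ell$. So $\kappa'$ is attainable. If the supremum $\kappa_*$ of the attainable numbers were finite, letting $\kappa\to\kappa_*$ we would get $\theta\le C_1\kappa_*\theta^{p'}$ for all $0<\theta\le1/10$. This is impossible, since $p'>1$.
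\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Let $p=1$. By \cite{VIM} (see \cite{Kel} for a detailed proof) there is a compact planar set $E$ with $\hs^1(E)>0$ which cannot be mapped onto a segment by a Lipschitz map. Then $c_1(E)>0$. If a Lipschitz function $\phi$ on $\R^2$ had $|\phi(E)|>0$, its composition with $t\mapsto|\phi(E)\cap\,]-\infty,t]|$ would map $E$ onto a segment. Since functions in $W^{1,\infty}(B)$ have Lipschitz extensions to $\R^2$, the set $E$ is $1$-negligible.

Let $1<p\le2$. Start with $E_0:=\overline{B(0,1/2)}$ and its normalized area $\mu_0$. Given $(E_{n-1},\mu_{n-1})$, apply Lemma \ref{layer} with
$$
U={\rm int}\,E_{n-1},\qquad\nu=\mu_{n-1},\qquad\delta=2^{-n},\qquad\lambda=2^{-np'},
$$
and with an attainable $\kappa\ge4^{np'}$, which exists by Lemma \ref{gain}. Let $E_n$ be the union of the blocks and $\mu_n:=\tilde\nu$. Finally set $E:=\bigcap_nE_n$.

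By \eqref{L1} we have $|\int w\,d\mu_n|\le C\|w\|_{W^{1,p}(\R^2)}$ for all $w\in C_c^\infty(\R^2)$, with $C$ independent of $n$. If $w\ge1$ near $E$, then $w\ge1$ on $E_n$ for large $n$, so that $1\le C\|w\|_{W^{1,p}(\R^2)}$. Thus $c_p(E)>0$.

Let now $B$ be a disk, let $\phi\in\Mon(B)$, and let $F\subseteq E\cap B$ be compact. For large $n$, the disks $B_i$ of the $n$-th step which meet $F$ lie in $B$. So \eqref{L2} gives $|\phi(F)|\le2^{-n}\|\nabla\phi\|_{L^{p'}(B)}$, and $|\phi(F)|=0$. Since $E\cap B$ is $\sigma$-compact, $E$ is $p$-negligible.
\end{proof}

\section{Appendix: the case $p>2$}
Above the exponent $2$ a single point of a nondegenerate component can prevent density. So the range of $p$ in Theorem \ref{density} is optimal.

\begin{proposition}
\label{large}
For every $2<p<\infty$ there is a bounded connected open set $\Om\subseteq\R^2$ with $S(\Om)=\emptyset$ such that $\bigcup_{q>p}W^{1,q}(\Om)$ is not dense in $W^{1,p}(\Om)$.
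\end{proposition}

\begin{proof}
Let $\Om$ be the union of the two triangles $\Delta^\pm:=\{0<x_2<\pm x_1<1\}$ and of the channels
$$
C_j:=\{|x_1|\le x_2,\ 2^{-j}<x_2<2^{-j}+\delta_j\},\qquad\delta_j:=j^{-2}2^{-j(p-1)},\quad j\ge2.
$$
The bounded components of $\Om^c$ are the closed trapezoids between consecutive channels, so $S(\Om)=\emptyset$. By Morrey's embedding the restriction of any $v\in W^{1,p}(\Om)$ to $\Delta^\pm$ has a limit $v^\pm$ at the origin, and $\Lambda(v):=v^+-v^-$ is a continuous functional.

Let $u:=\pm1$ on $\Delta^\pm$ and $u:=x_1/x_2$ on the channels. Since $\int_{C_j}|\nabla u|^p\,dx\le C\delta_j2^{j(p-1)}=Cj^{-2}$, we have $u\in W^{1,p}(\Om)$, and $\Lambda(u)=2$. Suppose that $v\in W^{1,q}(\Om)$, with $p<q<\infty$, and $\Lambda(v)\ne0$. Integrating along horizontal segments we find, for some $c>0$ and all large $j$,
$$
\int_{C_j}|\nabla v|^q\,dx\ge c\,\delta_j2^{j(q-1)}=c\,j^{-2}2^{j(q-p)},
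$$
which is impossible. Hence $\Lambda$ vanishes on $\bigcup_{q>p}W^{1,q}(\Om)$.
\end{proof}

\end{document}
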